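\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}

\newcommand{\EA}{{\sf EA}}
\newcommand{\HA}{{\sf HA}}
\newcommand{\iEA}{\mathrm i\mbox{-}{\sf EA}}
\newcommand{\iIS}{\mathrm i\mbox{-}\mathrm I\Sigma^0_1}
\newcommand{\GLV}{{\sf iGLV}}
\newcommand{\opr}{\Box}
\newcommand{\tupel}[1]{\langle #1\rangle}
\newcommand{\rlz}{\mathrel{\mathbf r}}
\newcommand{\val}{{\sf val}}
\newcommand{\Tp}{{\sf Tp}}
\renewcommand{\iff}{\leftrightarrow}

\title[Solovay's Theorems without Reflexivity]{Solovay's Theorems without Reflexivity\\ \emph{\small or}\\ How to Leave a Proof Early}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the provability logic of intuitionistic Elementary Arithmetic. It coincides with that of Heyting Arithmetic, as does the logic of every $\Sigma^0_1$-sound theory that results from $\iEA$, $\iIS$ or $\HA$ by adding $\Pi^0_2$-axioms. We classify the logics of the unsound theories of this form, and we axiomatize the always true principles of the sound ones. In contrast, the uniform version of Solovay's Theorem fails, both for $\iEA$ and for $\HA$.
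\end{abstract}

\maketitle

\section{Introduction}
How much induction must a constructive theory have before its provability logic settles down? Classically, very little is needed. Solovay's two completeness theorems \cite{solo76} hold from Elementary Arithmetic $\EA$ upwards \cite{jjm91}. For unsound theories, the logic depends only on the least $n$ for which $\opr^n\bot$ is provable \cite{viss84}. Moreover, a single substitution refutes all non-theorems at once; see \cite{arbe05}.

The constructive picture is much less complete. The provability logic of Heyting Arithmetic $\HA$ was found only recently, by Mojtahedi \cite{mojt22}. Both the soundness proof and the completeness proof rely on the fact that $\HA$ proves reflection for its finite subtheories. Weak theories like $\iEA$ and $\iIS$ do not have this resource.

We show that reflexivity can be dispensed with. Let $T$ be a consistent extension of $\iEA$, $\iIS$ or $\HA$ by $\Pi^0_2$-sentences. We define a logic $\GLV$ and prove the following.
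\begin{enumerate}[I.]
\item The provability logic of $T$ is $\GLV+\opr^n\bot$, where $n$ is least such that $T\vdash\opr^n\bot$. If there is no such $n$, it is $\GLV$ (Theorem~\ref{first}).
\item If $T$ is sound, its always true principles are the classical consequences of $\GLV$, reflection and the disjunction property (Theorem~\ref{second}).
\item For $\iEA$ and $\HA$, no single substitution witnesses completeness. Neither does any class of substitutions of bounded implicational depth, such as the class of all prenex ones (Theorem~\ref{third}).
\end{enumerate}
In fact, I and II hold for every extension of $\iEA$ that satisfies one closure condition, the \emph{exit property}.

Reflexivity is replaced in two places. For soundness, we run a proof as a program and interrupt it the first time it consults a certain hypothesis. For completeness, we use reflection for proofs of bounded size from true $\Sigma^0_1$-sentences. This is the principle by which Visser \cite[Section 6]{viss18} carries the absorption law from Peano Arithmetic down to $\EA$. He suggests there that it should transfer other results too.

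\subsection{Historical Note}
The principles of $\GLV$ go back to de Jongh and Visser \cite{viss02} and to Iemhoff \cite{iemh03}; see also \cite{livi18}. The $\Sigma^0_1$-provability logic of $\HA$ was determined by Ardeshir and Mojtahedi \cite{armo18}. Visser and Zoethout \cite{vizo19} reproved that result using slow provability and absorption.

For $T=\HA$, result I is Mojtahedi's theorem \cite{mojt22} with a different presentation of the axioms. Our proof does not depend on his. The true principles of $\HA$ for $\Sigma^0_1$-substitutions were found in \cite{mojt19}. We know of no earlier determination of the provability logic of $\iEA$ or $\iIS$, and of no earlier form of III.

Several of our tools are adaptations. Realizability with exits combines realizability with truth and Friedman's translation \cite{frie78}. Visser used that translation for the independence of premise rule; see \cite[Section 3.5]{trvd88}. Another computational reading of Visser's rules is given in \cite{coma18}. Our models close a class of Kripke models under the addition of roots, as in \cite{smor73,iemh01}, and Lemma~\ref{definable} is a variant of the main construction of \cite{ghil99}. The ranks in our Solovay function come from the completeness proofs for interpretability and $\Pi^0_1$-conservativity \cite{bera90,hamo90}.

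\subsection{Prerequisites}
We assume arithmetization as in \cite{hapu93}, and Kripke models and Kleene realizability as in \cite{trvd88}.

\subsection{Overview of the Paper}
Section~\ref{basic} fixes the theories and the logic. Section~\ref{exit} treats the exit property and soundness. Section~\ref{models} builds finite countermodels, and Section~\ref{embed} embeds them in arithmetic. Section~\ref{unif} refutes uniform completeness.

\section{Basic Conventions, Notations, Definitions}\label{basic}

\subsection{Theories}
The signature is $0,{\sf S},+,\times,\leq$ and the logic is intuitionistic. We let $\delta$ range over $\Delta_0$-formulas and $S,S',S_j$ over $\Sigma^0_1$-sentences. A $\Pi^0_2$-sentence has the form $\forall\vec x\,\exists y\,\delta$, where quantifiers may be vacuous.

We axiomatize $\iEA$ by $\Pi^0_2$-sentences. These are the basic axioms, the bounded form of $\Delta_0$-induction, the totality of exponentiation, and the sentences $\forall\vec x\,(\delta\vee\neg\delta)$. Adding $\Sigma^0_1$-induction gives $\iIS$, adding full induction gives $\HA$, and adding classical logic gives $\EA$. We count a formula as $\Sigma^0_1$ if $\iEA$ proves it equivalent to a $\Sigma^0_1$-formula.

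A \emph{theory} $T$ comes with an elementary formula defining its axioms, for which $\EA$ verifies that $T$ extends $\iEA$. We write $\opr$ for the resulting provability predicate. We use the following standard facts.
\begin{enumerate}[{\sf F}1.]
\item If $\EA\vdash S\to S'$, then $\iEA\vdash S\to S'$. This is Friedman's argument \cite{frie78}.
\item The theory $\iEA$ proves $\Sigma^0_1$-completeness, the L\"ob Conditions and L\"ob's Principle for $\opr$.
\item There is a $\Sigma^0_1$-formula ${\sf true}$ such that, verifiably in $\EA$, we have $\iEA\vdash S\iff{\sf true}(S)$ for all $S$.
\end{enumerate}
The \emph{height} of $T$ is the least $n$ with $T\vdash\opr^n\bot$, and is $\infty$ if there is none. A $\Sigma^0_1$-sound theory has height $\infty$.

A \emph{realization} $*$ maps modal formulas to arithmetical sentences. It commutes with the connectives and reads the modal $\opr$ as provability in $T$. The \emph{provability logic} of $T$ consists of the $A$ such that $T\vdash A^*$ for all $*$.

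\subsection{The Logic}
Let $\rhd$ be the least relation between modal formulas that satisfies the following clauses. It is an auxiliary relation and not a connective.
\begin{enumerate}[{\sf P}1.]
\item If $A\to B$ is an intuitionistic tautology, then $A\rhd B$.
\item If $A\rhd B$ and $B\rhd C$, then $A\rhd C$.
\item If $A\rhd B$ and $A\rhd C$, then $A\rhd B\wedge C$.
\item If $A\rhd C$ and $B\rhd C$, then $A\vee B\rhd C$.
\item $A\rhd\opr A$.
\item If $A\rhd B$, then $(\opr C\to A)\rhd(\opr C\to B)$.
\item Let $\Sigma$ be a disjunction of boxed formulas and let $\psi:=\Sigma\vee\bigvee_jE_j$. Then $((\psi\to G)\to\psi)\rhd\Sigma\vee\bigvee_j(G\to E_j)$.
\end{enumerate}
An empty disjunction is $\bot$. The axioms of $\GLV$ are:
\begin{itemize}
\item the intuitionistic tautologies;
\item $\opr(A\to B)\to(\opr A\to\opr B)$ and $\opr(\opr A\to A)\to\opr A$;
\item $\opr A\to\opr B$, whenever $A\rhd B$.
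\end{itemize}
Its rules are modus ponens and $A/B$ for $A\rhd B$. By {\sf P}5, we have necessitation and $\opr A\to\opr\opr A$.

For $1\leq n<\infty$, we put $\GLV_n:=\{A\mid\GLV\vdash\opr^n\bot\to A\}$. We put $\GLV_\infty:=\GLV$. Finally, $\GLV^{\sf tr}$ is the closure under modus ponens of $\GLV$, the classical tautologies, and all instances of
\[\opr A\to A\qquad\text{and}\qquad\opr(A\vee B)\to(\opr A\vee\opr B).\]

\section{The Exit Property}\label{exit}
A theory $T$ has the \emph{exit property} if, for each $r\geq0$, the theory $\EA$ proves the following statement.
\begin{quote}
Let $S,S'$ be $\Sigma^0_1$-sentences, let $G,E_1,\dots,E_r$ be any sentences, and let $\psi:=S'\vee E_1\vee\dots\vee E_r$. Suppose $T\vdash(S\wedge(\psi\to G))\to\psi$. Then there are $\Sigma^0_1$-sentences $S_1,\dots,S_r$ such that
\[T\vdash S\to(S'\vee S_1\vee\dots\vee S_r)\quad\text{and}\quad T\vdash S_j\to(G\to E_j)\text{ for all }j.\]
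\end{quote}

\subsection{Soundness}
\begin{lemma}\label{sound}
Suppose $T$ has the exit property. Then $T\vdash A^*$ for all $A\in\GLV$ and all $*$. If $T$ is sound, then $A^*$ is true for all $A\in\GLV^{\sf tr}$.
\end{lemma}

\begin{proof}
By induction on the generation of $A\rhd B$, we show
\[\EA\vdash\forall S\,(\opr(S\to A^*)\to\opr(S\to B^*)).\]
Clauses {\sf P}1--3 are trivial. Clause {\sf P}5 follows from $\Sigma^0_1$-completeness. Clause {\sf P}6 holds because $S\wedge\opr C^*$ is $\Sigma^0_1$. Clause {\sf P}7 is immediate from the exit property.

For {\sf P}4, suppose $T\vdash S\to(A^*\vee B^*)$. The exit property with $G:=\top$ and $S':=\bot$ gives $S_1,S_2$ such that $T$ proves $S\to(S_1\vee S_2)$, $S_1\to A^*$ and $S_2\to B^*$. Now apply the induction hypothesis to $S_1$ and $S_2$.

Taking $S:=\top$, we find $\EA\vdash\opr A^*\to\opr B^*$ whenever $A\rhd B$. This validates the rule $A/B$ and, by {\sf F}1, the axiom $\opr A\to\opr B$. The remaining axioms are covered by {\sf F}2.

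If $T$ is sound, reflection is true. So is the disjunction property: if $T\vdash S_1\vee S_2$, then one of the $S_j$ is true, and hence provable.
\end{proof}

\subsection{Realizability with Exits}
Fix $S',G,E_1,\dots,E_r$. Put $H_0:=S'$ and $H_j:=(G\to E_j)$ for $1\leq j\leq r$. We read an output $\tupel{0,v}$ of a program as \emph{the value} $v$, and an output $\tupel{1,j}$ as \emph{exit} $j$.

Let $t$ be a partial recursive term. We say that $t$ \emph{escapes} if $\bigvee_{j\leq r}(t\simeq\tupel{1,j}\wedge H_j)$. We write $t\Downarrow A$ for: $t$ escapes, or $\exists v\,(t\simeq\tupel{0,v}\wedge v\rlz A)$. Here $\rlz$ is defined as follows, where $\bot$ counts as atomic.
\begin{align*}
e\rlz A&:\iff A\quad\text{for atomic }A,\\
e\rlz(A\wedge B)&:\iff e_0\rlz A\wedge e_1\rlz B,\\
e\rlz(A\vee B)&:\iff(e_0=0\wedge e_1\rlz A)\vee(e_0\neq0\wedge e_1\rlz B),\\
e\rlz\exists x\,A(x)&:\iff e_1\rlz A(e_0),\\
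e\rlz(A\to B)&:\iff(G\to(A\to B))\wedge\forall d\,(d\rlz A\to e\cdot d\Downarrow B),\\
e\rlz\forall x\,A(x)&:\iff(G\to\forall x\,A(x))\wedge\forall x\,(e\cdot x\Downarrow A(x)).
\end{align*}
We call the first conjuncts of the last two clauses the \emph{truth conditions}.

\begin{lemma}\label{real}
The following are provable in $\iEA$.
\begin{enumerate}[a.]
\item $e\rlz A\to(G\to A)$.
\item For each $\delta(\vec x\,)$, there are terms $c_\delta$ and $k_\delta$ such that, if $\delta$, then $c_\delta(\vec x\,)\rlz\delta$, and, if $\neg\delta$ and $e\rlz\delta$, then $k_\delta(e,\vec x\,)$ escapes.
\item For each derivation of $A$ from $B_1,\dots,B_m$ in intuitionistic logic, there is a term $t$ such that $\bigwedge_iu_i\rlz B_i$ implies $t(\vec u,\vec x\,)\Downarrow A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is an immediate induction on $A$.

For (b), we define both terms by recursion on $\delta$, using the decidability of $\Delta_0$-formulas. Consider $\delta_1\to\delta_2$. If it is true, its realizer sends $d$ to the value $c_{\delta_2}$ when $\delta_1$ holds, and to $k_{\delta_1}(d)$ otherwise. If it is false, we run $e\cdot c_{\delta_1}$. We pass on an exit, and we apply $k_{\delta_2}$ to a value. For a false bounded universal formula, we compute a counterexample and apply $e$ to that number only. So no collection is needed. The other cases are straightforward.

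For (c), use induction on natural deductions. The terms are the usual ones, except that subcomputations are run in sequence and the first exit is passed on. The introduction rules for $\to$ and $\forall$ return an index as their value. Their truth conditions hold since (a) gives $G\to B_i$ for all open assumptions, after which we can repeat the given derivation under $G$. For \emph{ex falso}, note that $\bot$ has no realizers, so the term for the premise escapes. The rules for identity are unproblematic, since a realized equation is true.
\end{proof}

\begin{theorem}\label{examples}
Suppose that, verifiably in $\EA$, the theory $T$ is axiomatized over $\iEA$, $\iIS$ or $\HA$ by $\Pi^0_2$-sentences. Then $T$ has the exit property.
\end{theorem}

\begin{proof}
We first realize the axioms in $T$. The truth conditions follow from the axioms themselves and Lemma~\ref{real}(a).

An axiom $\forall\vec x\,\exists y\,\delta$ is realized by searching for $y$ and pairing it with $c_\delta$. The search terminates by the axiom.

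For an induction axiom of $\HA$, we iterate the realizer of the step, passing on exits. Let $u(x)$ be the result after $x$ steps. We prove $u(x)\Downarrow A(x)$ by induction.

In $\iIS$ we have $A(x)=\exists y\,\delta(x,y)$, and we modify the iteration. After the base and after each step, we check whether the proposed witness satisfies $\delta$. If it does, we continue with $c_\delta$. If it does not, we run $k_\delta$. Consider the statement:
\begin{quote}
$u(x)$ is defined, and either it supplies a correct witness for $A(x)$, or it is an exit produced by the check of the base or by a single checked step that started from a correct witness.
\end{quote}
This statement is $\Sigma^0_1$, so we may prove it by induction. In the second case, our assumption on the realizers of the base and the step shows that $u(x)$ escapes. So again $u(x)\Downarrow A(x)$. By Lemma~\ref{real}(c), every theorem $A$ of $T$ now has a term $t$ with $T\vdash t\Downarrow A$.

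Suppose $T\vdash(S\wedge(\psi\to G))\to\psi$. We describe a program $a$ that escapes on every realizer of $\psi$. It reads off which disjunct is realized. If this is $E_j$, it takes exit $j$, and $H_j$ holds by Lemma~\ref{real}(a). If it is $S'$, say $\exists y\,\delta$, the program checks the proposed witness. It takes exit $0$ if the witness is correct, and it runs $k_\delta$ otherwise. Since $G\to(\psi\to G)$ is trivial, we have $a\rlz(\psi\to G)$.

Let $t$ be the following program. It searches for a witness of $S$ and forms a realizer of $S$ from it. It feeds this realizer and $a$ to the term for our theorem, passing on exits. If it obtains a value, it applies $a$ to that value. Then $T$ proves that $S$ implies that $t$ escapes. Put
\[S_j:=S\wedge t\simeq\tupel{1,j}.\]
Then $T\vdash S\to\bigvee_{j\leq r}S_j$. Since $t$ has at most one output, $T\vdash S_j\to H_j$. As $H_0$ is $S'$, these sentences are as required.

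All terms and proofs above are obtained by recursion on formulas and derivations, with elementary bounds on their size. So the argument can be carried out in $\EA$.
\end{proof}

\section{Finite Models}\label{models}

\subsection{Frames and Scenarios}
A \emph{frame} is a finite tree of \emph{states}, ordered by $\leq$ with the root as least element, in which some edges are \emph{marked}. We write $xRy$ if $x<y$ and the path from $x$ to $y$ contains a marked edge. Thus $x\leq x'Ry'\leq y$ implies $xRy$.

A \emph{scenario} is a finite rooted tree whose nodes are labelled with states, weakly increasing away from the root. We write $\ell(\tau)$ for the label of the root of $\tau$. The \emph{parts} of $\tau$ are the subtrees generated by its nodes.

We take a propositional atom $P_s$ for each state $s$, and we view scenarios as Kripke models by putting $\tau\Vdash P_s$ iff $s\leq\ell(\tau)$. We abbreviate $\bigvee_{z>s}P_z$ by $P_{>s}$. A \emph{$P$-formula} is a propositional formula in these atoms.

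A \emph{model} is a frame together with a $P$-formula $V(p)$ for each variable $p$. We extend forcing to modal formulas by reading $p$ as $V(p)$, and by the clauses:
\begin{itemize}
\item $x\models\opr B$ iff $\rho\Vdash B$ for all scenarios $\rho$ with $xR\ell(\rho)$;
\item $\tau\Vdash\opr B$ iff $\ell(\tau)\models\opr B$.
\end{itemize}
The states that satisfy $\opr B$ form an upward closed set. Let $\widehat A$ result from $A$ by replacing each outermost $\opr B$ by $\bigvee\{P_x\mid x\models\opr B\}$, and each remaining variable $p$ by $V(p)$. Then $\widehat A$ is a $P$-formula, and it is forced by the same scenarios as $A$.

The next lemma lets us specify a valuation by recursion on scenarios.

\begin{lemma}\label{definable}
Let $\Phi$ be a finite set. Order the pairs $(s,\Gamma)$, with $s$ a state and $\Gamma\subseteq\Phi$, componentwise. Suppose each scenario $\tau$ is given a value $\val(\tau)$ of the form $(\ell(\tau),\Gamma)$, such that:
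\begin{enumerate}[a.]
\item $\val(\tau)\leq\val(\rho)$ for all parts $\rho$ of $\tau$;
\item $\val(\tau)$ depends only on $\ell(\tau)$ and on the set of values of the proper parts;
\item if that set has a least element, with first component $\ell(\tau)$, then this element is $\val(\tau)$.
\end{enumerate}
Then for each pair $e$ there is a $P$-formula $U_e$ such that $\tau\Vdash U_e$ iff $\val(\tau)\geq e$.
\end{lemma}

\begin{proof}
By downward induction on $e$, we construct $U_e$ together with a formula $N_e$ that is forced iff no part has value $e$. Let $Y:=\{e'\mid e'>e\}$ and $U:=\bigvee_{e'\in Y}U_{e'}$. So $U$ says that the value lies in $Y$.

Call $\rho$ \emph{critical} if $\val(\rho)\notin Y$, while all proper parts of $\rho$ have values in $Y$. The \emph{profile} of a critical $\rho$ is the pair $(s,X)$, where $s=\ell(\rho)$ and $X$ is the set of values of its proper parts. By (b), the profile determines the value. For a profile $(s,X)$, put:
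\begin{gather*}
\alpha:=P_s\wedge\bigwedge_{e'\in Y\setminus X}N_{e'},\qquad
\omega:=P_{>s}\vee\bigvee_{e'\in X}N_{e'},\\
B_{s,X}:=(\alpha\wedge(\omega\to U))\to(\omega\vee U).
\end{gather*}
We claim that $\tau\Vdash B_{s,X}$ iff $\tau$ has no critical part with profile $(s,X)$. Such a part forces $\alpha$ and $\omega\to U$, but neither $\omega$ nor $U$. Conversely, suppose some part forces $\alpha$ and $\omega\to U$, but not $U$. Take a smallest part of it that does not force $U$. This part is critical and forces $\alpha$ but not $\omega$. So its profile is $(s,X)$.

A smallest part with value $e$ is critical, by (a). So we may take for $N_e$ the conjunction of the $B_{s,X}$ over the profiles that determine the value $e$.

Let $s_e$ be the first component of $e$. Let $U_e$ be the conjunction of $P_{s_e}$ and the $B_{s,X}$ for all other profiles. If $\val(\tau)\geq e$, then $\tau\Vdash U_e$ by (a). Conversely, suppose $\tau\Vdash U_e$. We show by induction that each part $\rho$ has a value $\geq e$. If some proper part of $\rho$ has value $e$, then $\ell(\rho)=s_e$, and $\val(\rho)=e$ by (c). Otherwise, either $\val(\rho)\in Y$ or $\rho$ is critical. In the last case, its value is $e$.
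\end{proof}

\subsection{Seeds}
Fix a finite set $\Phi$ of modal formulas that contains $\bot$ and is closed under subformulas. A \emph{filter} is a set of modal formulas that contains $\GLV$ and is closed under modus ponens. It is \emph{prime} if it omits $\bot$ and has the disjunction property. It is \emph{closed} if it contains $B$ whenever it contains some $A\rhd B$. The logic $\GLV$ is itself a closed filter. By {\sf P}6, a closed filter remains closed when we extend it by boxed formulas and close under modus ponens.

The \emph{type} of a prime filter $\Delta$ is $\Delta\cap\Phi$. We write $\Tp(X)$ for the set of types of prime filters that extend $X$. A \emph{seed} is a pair $g\subseteq\Delta$ of prime filters with the same boxed formulas, such that $g$ is closed and every proper prime extension of $\Delta$ has a larger type.

\begin{lemma}\label{seed}
If $X$ is a closed filter and $\Gamma\in\Tp(X)$, then there is a seed $(g,\Delta)$ with $X\subseteq g$ and $\Delta\cap\Phi=\Gamma$.
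\end{lemma}

\begin{proof}
Let $\Delta$ be maximal among the filters that contain $X\cup\Gamma$ and omit $\bigvee(\Phi\setminus\Gamma)$. It is prime, and its proper prime extensions have larger types. The filter generated by $X$ and the boxed formulas of $\Delta$ is closed. Extend it to a closed filter $g$ that is maximal inside $\Delta$.

Suppose $A\vee B\in g$ and $A,B\notin g$. The set $\{C\mid D\wedge A\rhd C\text{ for some }D\in g\}$ is a closed filter properly extending $g$, and similarly for $B$. So there are $D\in g$ and $A',B'\notin\Delta$ with $D\wedge A\rhd A'$ and $D\wedge B\rhd B'$. By {\sf P}4, we find $A'\vee B'\in g\subseteq\Delta$, which is impossible. Hence $g$ is prime.
\end{proof}

Let $g$ be a closed prime filter and let $Z\subseteq\Phi$. We say that $\Gamma\in\Tp(g)$ \emph{fits} $(g,Z)$ if:
\begin{itemize}
\item $\Gamma\subseteq Z$, and the boxed formulas in $\Gamma$ are those in $g\cap\Phi$;
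\item whenever $(C\to D)\in Z$ and $C\notin\Gamma$, we have $(C\to D)\in\Gamma$.
\end{itemize}
In what follows, the intersection of the empty family of types is $\Phi$.

\begin{lemma}\label{fit}
If $Z$ is an intersection of members of $\Tp(g)$, then some type fits $(g,Z)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the disjunction of the boxed formulas in $\Phi\setminus g$. Let the $E_j$ list $\Phi\setminus Z$, let $G:=\bigwedge Z$, and let $\psi:=\Sigma\vee\bigvee_jE_j$. By the assumption on $Z$, no $G\to E_j$ is in $g$. So, by {\sf P}7 and primeness, $(\psi\to G)\to\psi$ is not in $g$.

Take $\Delta$ maximal among the filters that contain $g$ and $\psi\to G$ and omit $\psi$. It is prime, and its type satisfies the first condition. Suppose $(C\to D)\in Z$ and $C\notin\Delta$. Then $\Delta$ together with $C$ yields $\psi$, hence $G$, hence $D$. So $(C\to D)\in\Delta$.
\end{proof}

\subsection{The Construction}
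\begin{theorem}\label{model}
For every seed $(g,\Delta)$, there are a model with root $s_0$ and a scenario $\tau_0$ with $\ell(\tau_0)=s_0$, such that for all $E\in\Phi$:
\begin{enumerate}[i.]
\item $\tau_0\Vdash E$ iff $E\in\Delta$;
\item if $E\in g$, then every scenario forces $E$.
\end{enumerate}
If $\Delta$ is maximal consistent, then $\tau_0$ has one node and all edges leaving $s_0$ are marked.
\end{theorem}

\begin{proof}
We grow a frame in which each state $s$ carries a seed $(g_s,\Delta_s)$. Let $\Gamma_s$ be the type of $\Delta_s$. The root carries $(g,\Delta)$. A state $s$ receives two kinds of children, whose seeds are supplied by Lemma~\ref{seed}.
\begin{itemize}
\item For each type $\Gamma$ of a proper prime extension of $\Delta_s$, there is an unmarked edge to a state $s'$ with $g_s\subseteq g_{s'}$ and $\Gamma_{s'}=\Gamma$.
\item For each $\opr B\in\Phi\setminus g_s$, there is a marked edge to a state $s'$ with $B\notin\Gamma_{s'}$ such that $g_{s'}$ contains $X:=\{C\mid\opr(\opr B\to C)\in g_s\}$.
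\end{itemize}
In the second case, $X$ is a closed filter, by the axioms of $\GLV$ and {\sf P}6. It omits $B$ by L\"ob's Axiom, so the required type exists. It contains $\opr B$ and every $C$ with $\opr C\in g_s$. By {\sf P}5, it therefore contains $g_s$.

Thus $g_s$ grows along all edges. The set of boxed formulas in $g_s\cap\Phi$ grows strictly along marked edges, and $\Gamma_s$ grows strictly along unmarked ones. So the frame is finite.

We assign a type $f(\tau)$ to each scenario by recursion. Let $s:=\ell(\tau)$, and let $Z$ be the intersection of the $f(\rho)$ over the proper parts $\rho$ of $\tau$. We apply the first of these rules that is applicable.
\begin{enumerate}[1.]
\item If some proper part $\rho$ has $\ell(\rho)=s$ and $f(\rho)=Z$, put $f(\tau):=Z$.
\item If $\Gamma_s$ fits $(g_s,Z)$, put $f(\tau):=\Gamma_s$.
\item Let $f(\tau)$ be the first type, in some fixed order, that fits $(g_s,Z)$.
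\end{enumerate}
Inductively, $Z$ is an intersection of members of $\Tp(g_s)$. So Lemma~\ref{fit} makes the third rule applicable, and $f(\tau)$ fits $(g_s,Z)$ in all three cases. The function $\val(\tau):=(\ell(\tau),f(\tau))$ satisfies the conditions of Lemma~\ref{definable}. Hence we can choose $V(p)$ such that $\tau\Vdash V(p)$ iff $p\in f(\tau)$.

Let $\tau_s$ be the scenario formed by $s$ and the states that can be reached from it along unmarked edges. We show $f(\tau_s)=\Gamma_s$ by downward induction on $s$. The first rule does not apply to $\tau_s$. Its set $Z$ is the intersection of the types of the proper prime extensions of $\Delta_s$. If $(C\to D)\in Z$ and $C\notin\Delta_s$, then every prime extension of $\Delta_s$ containing $C$ is proper, and so contains $D$. Hence $(C\to D)\in\Delta_s$. It follows that $\Gamma_s$ fits $(g_s,Z)$, so the second rule applies.

We now prove, by induction on $E\in\Phi$, that $\tau\Vdash E$ iff $E\in f(\tau)$. The cases of variables, $\bot$, $\wedge$ and $\vee$ are clear.

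For $C\to D$, use a side induction on $\tau$. The formula is forced iff it belongs to $Z$ and we have $C\notin f(\tau)$ or $D\in f(\tau)$. Since $f(\tau)$ fits, this is equivalent to $(C\to D)\in f(\tau)$.

For $\opr B$, we must show that $s\models\opr B$ iff $\opr B\in g_s$. If $\opr B\in g_s$ and $sRy$, then $B\in g_y$, since a marked edge lies between $s$ and $y$. So every scenario with root label $y$ forces $B$. If $\opr B\notin g_s$, then the corresponding marked child $s'$ has $\tau_{s'}\nVdash B$.

Taking $\tau_0:=\tau_{s_0}$, we obtain all claims of the theorem.
\end{proof}

\section{The Embedding}\label{embed}
Throughout this section, $T$ has the exit property. We fix a model with root $0$ in which all edges leaving $0$ are marked.

\subsection{The Solovay Function}
Using the Fixed Point Lemma, we define an elementary function $h$ from numbers to states. We read the atom $P_y$ as the $\Sigma^0_1$-sentence $\exists n\;h(n)\geq y$, and we put
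\[Q_y:=(P_y\to P_{>y}).\]
So $Q_y$ is a constructive way of saying that $h$ does not end at $y$.

The function starts at $0$ with \emph{rank} $0$. Suppose that, at stage $n$, it is at $u$ with rank $r$. A pair $(p,y)$ is \emph{available} if $y>u$ and:
\begin{itemize}
\item $p\leq n$ codes a $T$-proof of a sentence $S\to Q_y$, where ${\sf true}(S)$ has a witness $\leq n$;
\item $uRy$ or $p<r$.
\end{itemize}
If some pair is available, we take the least one, and $h$ moves to $y$ with rank $p$. Otherwise nothing changes.

In $\iEA$, the function $h$ is weakly increasing. So $\iEA$ proves $P_0$, proves $P_y\to P_x$ for $x\leq y$, and proves $\neg(P_x\wedge P_y)$ for incomparable $x,y$. The classical theory $\EA$ also proves that $h$ has a limit, which we call $\lambda$.

\begin{lemma}\label{small}
$\EA$ proves that, for all $m$ and $y$,
\[\opr(\text{if $h$ moves to $y$ with a rank $\leq m$, then }P_{>y}).\]
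\end{lemma}

\begin{proof}
This is the argument of \cite[Subsection 6.3]{viss18}. Work in $\EA$ and consider $p\leq m$. If $p$ is not a proof of a sentence of the form $S\to Q_y$, then $T$ proves that it is not. If it is such a proof, then $T$ proves this fact, and by {\sf F}3 it also proves ${\sf true}(S)\to Q_y$. In both cases, $T$ proves that a move to $y$ with rank $p$ implies $Q_y$, and hence $P_{>y}$. These proofs have an elementary bound in $m$. We combine them using the $T$-provable case distinction on the numbers $\leq m$.
\end{proof}

\begin{lemma}\label{solovay}
$\EA$ proves the following.
\begin{enumerate}[a.]
\item If $\lambda=x$ and $xRy$, then $\neg\opr Q_y$.
\item If $\lambda=x\neq0$, then $\opr\bigvee_{xRy}P_y$.
\item If $y\leq z$ and $\opr(S\to Q_z)$, then $\opr(S\to Q_y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in $\EA$. For (a), a proof of $Q_y$ would make a move from $x$ available at all late stages.

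For (b), let $m$ be the rank with which $h$ moved to $x$. By $\Sigma^0_1$-completeness, this move also takes place inside $\opr$. We continue there. Suppose $h$ has moved, with a rank $\leq m$, to some $u\geq x$ for which $xRu$ fails. By Lemma~\ref{small}, it moves on to some $u'>u$. Either $xRu'$, or $uRu'$ fails and the new rank is smaller than the old one. As the frame is finite, a fixed number of repetitions brings $h$ to a state $y$ with $xRy$.

For (c), we may assume $y<z$. Let $p$ be a proof of $S\to Q_z$. Inside $\opr$, assume $S$ and $P_y$. Either $P_{>y}$ holds already, or $h$ is at $y$ at some stage, say with rank $r$. If $y\neq0$ and $r\leq p$, then Lemma~\ref{small} gives $P_{>y}$. Otherwise, choose a later stage that exceeds $p$ and a witness of ${\sf true}(S)$. If $h$ is still at $y$ at that stage, then $(p,z)$ is available and $h$ moves. So again $P_{>y}$.

All case distinctions made inside $\opr$ concern decidable statements.
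\end{proof}

\subsection{Propositional Combinations}
\begin{lemma}\label{prop}
Let $\varphi$ be a $P$-formula.
\begin{enumerate}[a.]
\item If every scenario forces $\varphi$, then $\iEA\vdash\varphi$.
\item If $\tau\nVdash\varphi$ and $\ell(\tau)=y$, then $\EA\vdash\forall S\,(\opr(S\to\varphi)\to\opr(S\to Q_y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that a finite tree model of the three laws for the $P_y$ listed above is a scenario. Now use the completeness of intuitionistic propositional logic for finite trees.

We prove (b) by induction on $\tau$, for all $\varphi$ at once. Let $\Psi$ consist of $\bot$ and the subformulas of $\varphi$. Let $Z$ be the set of members of $\Psi$ that are forced by all proper parts of $\tau$, and let the $E_j$ list $\Psi\setminus Z$. Put:
\[G:=\bigwedge Z,\qquad S':=\bigvee_{z\not\leq y}P_z,\qquad\psi:=S'\vee\bigvee_jE_j.\]
We claim that the following is an intuitionistic tautology:
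\[(\dag)\qquad\Bigl(\varphi\wedge\bigwedge_{z\leq y}P_z\wedge(\psi\to G)\Bigr)\to\psi.\]
If not, take a maximal node $k$ of a finite Kripke model that forces the antecedent but not $\psi$. All proper successors of $k$ force $\psi$, and hence $G$. By induction on formulas, $k$ and $\tau$ force the same members of $\Psi$. They agree on atoms, and neither forces a formula outside $Z$. An implication in $Z$ holds at all proper successors of both, so whether it is forced is determined by its two components. But $k\Vdash\varphi$ and $\tau\nVdash\varphi$. This proves the claim.

Now argue in $\EA$ and suppose $\opr(S\to\varphi)$. By $(\dag)$, the theory $T$ proves $(S\wedge P_y\wedge(\psi\to G))\to\psi$. The exit property gives sentences $S_j$ with
\[\opr\Bigl((S\wedge P_y)\to\bigl(S'\vee\bigvee_jS_j\bigr)\Bigr)\quad\text{and}\quad\opr(S_j\to(G\to E_j)).\]
For each $j$, some proper part $\rho$ of $\tau$ forces $G$ but not $E_j$. The induction hypothesis yields $\opr(S_j\to Q_{\ell(\rho)})$. Lemma~\ref{solovay}(c) then yields $\opr(S_j\to Q_y)$. Finally, $P_y\wedge S'$ provably implies $P_{>y}$. Hence $\opr(S\to Q_y)$.
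\end{proof}

From now on, $*$ is the realization that sends $p$ to the arithmetical reading of $V(p)$.

\begin{lemma}\label{truth}
For all modal formulas $A$ and $B$ and all states $x$:
\begin{enumerate}[a.]
\item $\iEA\vdash P_{>0}\to(A^*\iff\widehat A)$;
\item if $x\not\models\opr B$, then $\EA\vdash\lambda=x\to\neg\opr B^*$;
\item if $x\models\opr B$ and $x\neq0$, then $\EA\vdash\lambda=x\to\opr B^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a) for $B$. We derive (b) and (c) for $B$, and then (a) for $\opr B$. The other steps of the induction are trivial.

For (b), choose $\tau\nVdash B$ with $xRy$, where $y:=\ell(\tau)$. Then $\tau\nVdash P_{>0}\to\widehat B$. In $\EA$, the sentence $\opr B^*$ implies $\opr(P_{>0}\to\widehat B)$, and hence $\opr Q_y$ by Lemma~\ref{prop}(b). By Lemma~\ref{solovay}(a), this excludes $\lambda=x$.

For (c), note that every scenario forces $\bigvee_{xRy}P_y\to(P_{>0}\wedge\widehat B)$. Combine Lemma~\ref{prop}(a), Lemma~\ref{solovay}(b) and the assumption.

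Under $P_{>0}$, the theory $\EA$ now proves that $\opr B^*$ is equivalent to $\lambda\models\opr B$. Since this condition on states is upward closed, it is equivalent to $\widehat{\opr B}$. The sentences $P_{>0}$, $\opr B^*$ and $\widehat{\opr B}$ are $\Sigma^0_1$. So both implications transfer to $\iEA$ by {\sf F}1.
\end{proof}

\begin{lemma}\label{stay}
Suppose $T$ has height $\infty$, or $T$ has finite height $n\geq1$ and all states other than $0$ satisfy $\opr^n\bot$. Then, in the standard model, $h$ never moves.
\end{lemma}

\begin{proof}
In the first case, let $n$ be the number of states, so that all states satisfy $\opr^n\bot$. In either case, if $\lambda\neq0$, then $\opr^n\bot$ is true by Lemma~\ref{truth}(c). So $T\vdash\opr^{n-1}\bot$, contrary to the height of $T$.
\end{proof}

\subsection{The Completeness Theorems}
\begin{theorem}\label{first}
Let $T$ be a consistent theory with the exit property, and let $n\leq\infty$ be its height. Then the provability logic of $T$ is $\GLV_n$. In particular, $\GLV$ is the provability logic of $\iEA$, of $\iIS$ and of $\HA$.
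\end{theorem}

\begin{proof}
Soundness is Lemma~\ref{sound}. Suppose $A\notin\GLV_n$. Let $\Phi$ contain $A$ and, if $n$ is finite, $\opr^n\bot$. The set $\GLV_n$ is a closed filter, and some member of $\Tp(\GLV_n)$ omits $A$. By Lemma~\ref{seed} and Theorem~\ref{model}, we find a model with root $s_0$ and a scenario $\tau_0\nVdash A$ with $\ell(\tau_0)=s_0$. If $n$ is finite, all its states satisfy $\opr^n\bot$.

Add a new root $0$, with a marked edge to $s_0$. This does not affect forcing for the old scenarios. By Lemma~\ref{stay} and Lemma~\ref{solovay}(a), we have $T\nvdash Q_{s_0}$.

Suppose $T\vdash A^*$. Then $T\vdash P_{>0}\to\widehat A$, by Lemma~\ref{truth}(a). Since $\tau_0$ refutes this formula, Lemma~\ref{prop}(b) gives $T\vdash Q_{s_0}$. So $T\nvdash A^*$.

The last claim follows from Theorem~\ref{examples}.
\end{proof}

\begin{theorem}\label{second}
Let $T$ be a sound theory with the exit property. Then $A^*$ is true for all realizations $*$ iff $A\in\GLV^{\sf tr}$.
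\end{theorem}

\begin{proof}
One direction is Lemma~\ref{sound}. Suppose $A\notin\GLV^{\sf tr}$, and let $\Phi$ contain $A$. Choose a maximal consistent $\Delta\supseteq\GLV^{\sf tr}$ that omits $A$, and put $g:=\{C\mid\opr C\in\Delta\}$.

The set $g$ is a closed filter. It is contained in $\Delta$ by reflection, and it is prime by the disjunction axiom. It has the same boxed formulas as $\Delta$, since $\opr C\to\opr\opr C$ is in $\Delta$. So $(g,\Delta)$ is a seed. Take the model of Theorem~\ref{model}. The edges leaving its root are marked, so we may let this root be $0$.

We claim that $\iEA\vdash E^*\iff\widehat E$ for all $E\in\Phi$. We use induction on $E$, where only the case $E=\opr B$ needs an argument.

Suppose $0\models\opr B$. Then $\opr B\in\Delta$, so $B\in g$ and every scenario forces $B$. By Lemma~\ref{prop}(a) and the induction hypothesis, $\iEA\vdash B^*$. So both $\opr B^*$ and $\widehat{\opr B}$ are provable in $\iEA$.

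Suppose $0\not\models\opr B$. Then both sentences imply $P_{>0}$. For $\opr B^*$, this follows from Lemma~\ref{truth}(b) and {\sf F}1. So the claim follows from Lemma~\ref{truth}(a).

By Lemma~\ref{stay}, the only true atom is $P_0$. Hence $\widehat A$ is true iff it is forced by the one-node scenario $\tau_0$. Since $A\notin\Delta$, we find that $A^*$ is false.
\end{proof}

\section{The Failure of Uniformity}\label{unif}
The formulas $V(p)$ constructed above have many nested implications. We show that this cannot be avoided.

The \emph{depth} of an arithmetical formula is the maximal nesting of implications in it, where $\Delta_0$-subformulas count as atoms. So prenex formulas with a $\Delta_0$-matrix have depth $0$.

Take variables $p,r$, and put $G_1:=p\wedge\neg r$, $G_2:=\neg p\wedge r$ and $G_3:=\neg p\wedge\neg r$. Let $F:=\neg G_1\vee\neg G_2\vee\neg G_3$. Define:
\[D_0:=p\vee r,\quad D_1:=\neg D_0,\quad D_2:=\neg D_1,\quad D_{n+1}:=D_n\to(D_{n-1}\vee D_{n-2})\quad(n\geq2).\]

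\begin{theorem}\label{third}
Let $T$ be a $\Sigma^0_1$-sound theory that is, verifiably in $\EA$, axiomatized over $\iEA$ or $\HA$ by $\Pi^0_2$-sentences. For each $d$, the formula
\[A_d:=\opr(q\iff D_{2d+3})\to\opr F\]
is not in the provability logic of $T$. Yet $T\vdash A_d^*$ whenever $q^*$ has depth at most $d$. In particular, every realization makes some formula outside the provability logic of $T$ provable.
\end{theorem}

\begin{proof}
The formula $F$ is not an intuitionistic tautology. So, by de Jongh's Theorem \cite{smor73}, some realization has $\HA\nvdash F^*$. Putting $q^*:=D_{2d+3}^*$, we obtain a false instance of $A_d$ for $\HA$. So $A_d\notin\GLV$, and the first claim follows from Theorem~\ref{first}.

For the second claim, we use a version of the Rieger--Nishimura ladder. It has two leaves of level $0$, which force $G_1$ and $G_2$ respectively, and one leaf of level $1$, which forces $G_3$. For each $n\geq2$, it has one node $n$ of level $n$. This node forces no variables, and it sees itself and the nodes of level at most $n-2$. By induction on $n$, the formula $D_n$ is forced exactly at the nodes seen from level $n$. So $n\Vdash D_n$ and $n+1\nVdash D_n$, for $n\geq2$.

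Fix a realization, which we omit from the notation. Put $C_2:=G_1\vee G_2$, and $C_n:=G_1\vee G_2\vee G_3$ for $n\geq3$. For $n\geq2$, we translate arithmetical formulas $A$ to formulas $A^n$, writing $[A]_n$ for $A^n\vee F$. The translation fixes atomic formulas and commutes with $\wedge$, $\vee$ and $\exists$. Moreover:
\begin{align*}
(A\to B)^n&:=(C_n\to(A\to B))\wedge\bigwedge_m\,(A^m\to[B]_m),\\
(\forall x\,A)^n&:=(C_n\to\forall x\,A)\wedge\forall x\,[A]_n.
\end{align*}
Here $m$ ranges over the nodes $m\geq2$ seen from $n$. We collect five facts, in which provability refers to $T$.

(1) The formula $A^n$ implies $C_n\to A$, and it implies $A^m$ for all $m\geq2$ seen from $n$. This is an induction on $A$.

(2) We have $\delta\to\delta^n$ and $\delta^n\to(\delta\vee F)$. This is a simultaneous induction on $\delta$, using decidability as in Lemma~\ref{real}(b).

(3) If $T\vdash A$, then $T\vdash[A]_n$, and $\EA$ verifies this. Indeed, if $A$ is derivable from the $B_i$ in pure logic, then the $B_i^n$ imply $[A]_n$. The proof is that of Lemma~\ref{real}(c), with the disjunct $F$ in the role of an exit and with (1) used in the introduction rules. The $\Pi^0_2$-axioms imply their translations by (2). The translation of induction for $A$ follows by induction for the formulas $[A]_m$.

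(4) If $A$ has depth at most $d$, then $[A]_n\iff[A]_{n'}$ for all $n,n'\geq2d+3$. For $\Delta_0$-formulas, this is (2). The operations $\wedge,\vee,\exists,\forall$ preserve stability from any $N\geq3$ onwards. Suppose $[A]_m$ and $[B]_m$ are stable from $N\geq3$ onwards. The conjunct $A^m\to[B]_m$ is equivalent to $[A]_m\to[B]_m$. So, up to equivalence, $(A\to B)^n$ has the same conjuncts for all $n\geq N+2$.

(5) Let $\varphi$ be a propositional formula in $p,r$, and let $n\geq2$. If $n\Vdash\varphi$, then $T\vdash[\varphi]_n$. If $n\nVdash\varphi$, then $T\vdash[\varphi]_n\to F$.

We prove (5) by induction on $\varphi$. By (1), the formula $p^n$ implies $\neg G_2$, and $r^n$ implies $\neg G_1$. The cases of $\bot$, $\wedge$ and $\vee$ are clear. Each $G_i$ decides every $\varphi$ in the same way as its leaf does. So, if $n$ forces an implication, the first conjunct of its translation is a tautology, and the other conjuncts follow from the induction hypothesis. If $n$ does not force it, there is a witnessing node. If this is the leaf of $G_i$, the first conjunct implies $\neg G_i$. If it is a node $m\geq2$, the conjunct for $m$ implies $F$, by the induction hypothesis.

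Now let $q^*$ have depth at most $d$, and put $n:=2d+3$. Argue in $\EA$, assuming $\opr(q\iff D_n)$. By (5), the theory $T$ proves $[D_n]_n$. By (3), it proves $[q]_n$, and by (4) it proves $[q]_{n+1}$. By (3) again, it proves $[D_n]_{n+1}$. So, by (5), it proves $F$. Thus $\EA\vdash A_d^*$, and $T\vdash A_d^*$ follows by {\sf F}1.
\end{proof}

\begin{question}
Our embedding uses exponentiation to verify the course of $h$ inside $\opr$. What happens in constructive bounded arithmetic? The classical version of this question \cite{beve93} is not settled by our method either.
\end{question}

\begin{question}
Does constructive set theory {\sf CZF} have the exit property for its arithmetical sentences? The realizability of Section~\ref{exit} does not apply directly, since the formulas $H_j$ need not be bounded.
\end{question}

\end{document}
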